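\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\floatstyle{boxed}\newfloat{Algorithm}{ht}{alg}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\cut}{\operatorname{cut}}
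\newcommand{\eu}[2]{\langle #1,#2\rangle}

\title{Generic stability of quivers and the number of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their study of integrated principal components analysis, Franks and Makam asked how quickly one can decide whether a dimension vector $\alpha$ of a quiver is semistable, polystable or stable for a weight $\sigma$. Their algorithm for star quivers, and the later algorithms for general quivers, take time polynomial in the entries of $\alpha$, which is exponential in the length of the input. We show that the size of $\alpha$ can be replaced by the number of moduli of a general representation. For every acyclic quiver, with $\alpha$ and $\sigma$ written in binary, all three properties can be decided in randomized time polynomial in the input length and this number. In particular, non-emptiness of a moduli space of stable representations can be decided in time polynomial in the input length and its expected dimension. For prehomogeneous dimension vectors the algorithm is deterministic and runs in polynomial time. The same bounds apply to Horn's problem for irreducible tuples with multiplicities in binary. Whether the dependence on the number of moduli can be removed remains open.

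The method is to measure instability by the minimum of the Hitchin function on a Nakajima quiver variety. This minimum changes by an explicit amount under reflection at any vertex of non-zero weight, whether or not the vertex is a sink or a source. We may therefore move $\alpha$ into the fundamental region, where its size is controlled by its number of moduli, and compute the minimum there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many existence questions in linear algebra and statistics ask whether a general representation of a quiver is stable. Horn's problem on eigenvalues of sums of Hermitian matrices is one example \cite{CBG,DW}. Another, due to Franks and Makam \cite{FM}, is the generic existence and uniqueness of the estimator in integrated principal components analysis (iPCA). The input to such a question is a short list of integers, while the matrices it concerns can be exponentially large. We would like to answer it without working with objects of that size.

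We first state the problem and our results, and then describe the route through quiver varieties that the proofs take.

\subsection{The generic stability problem}
Let $Q$ be an acyclic quiver with vertices $1,\dots,n$. Let $\alpha\in\N^n$ be a dimension vector and $\sigma\in\Z^n$ a weight. We call $\alpha$ $\sigma$-semistable, $\sigma$-polystable or $\sigma$-stable if a general complex representation of dimension $\alpha$ has that property; the definitions are recalled in Section~\ref{sec:quivers}.

\begin{problem}[Franks--Makam \cite{FM}]\label{prob:main}
Given $Q$, $\alpha$ and $\sigma$, decide whether $\alpha$ is $\sigma$-semistable, $\sigma$-polystable or $\sigma$-stable.
\end{problem}

We write $L$ for the length of the input, with $\alpha$, $\sigma$ and the numbers of arrows all in binary. Franks and Makam decide semistability and stability for star quivers in time polynomial in the entries of $\alpha$. For semistability, Vergne and Walter \cite{VW} obtain such a bound for all acyclic quivers. Both algorithms solve a linear program whose size grows with the entries of $\alpha$. They take time exponential in $L$ even when the general representation is unique up to isomorphism.

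\subsection{Deciding generic stability}
The \emph{number of moduli} of $\alpha$ is
\[
g(\alpha)=\min\{\dim\Ext(V,V)\mid V\in\Rep(Q,\alpha)\}.
\]
This is the codimension of a general orbit, that is, the number of parameters on which a general representation depends. For a Schur root it equals $1-\eu\alpha\alpha$, where $\eu\cdot\cdot$ is the Euler form. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized algorithm, with error probability at most $1/3$, that solves all three parts of Problem~\ref{prob:main} for every acyclic quiver in time $\poly(L,g(\alpha))$.
\end{theorem}

The algorithm does not need to be told $g(\alpha)$. Since $g(\alpha)\le\dim\Rep(Q,\alpha)$, our bound is polynomial whenever the earlier ones are. In the other direction, every connected quiver that is not Dynkin has arbitrarily large Schur roots with $g(\alpha)=0$. The proof also gives the following refinements.

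\begin{theorem}\label{thm:special}
Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item Whether $\alpha$ is $\sigma$-stable can be decided in randomized time $\poly(L,d)$, where $d=\max(0,1-\eu\alpha\alpha)$.
\item If $\Rep(Q,\alpha)$ has a dense orbit, then all three parts of Problem~\ref{prob:main} can be solved in deterministic time $\poly(L)$.
\item If $Q$ is extended Dynkin, then all three can be solved in randomized time $\poly(L)$.
\end{enumerate}
\end{theorem}

The number $d$ in part (1) is the dimension of the moduli space of stable representations whenever that space is non-empty. Specializing to star-shaped quivers, we get a result on Horn's problem. Call a tuple of Hermitian matrices \emph{irreducible} if it has no common invariant subspace other than zero and the whole space.

\begin{corollary}\label{cor:horn}
For $j=1,\dots,k$, let rational numbers $\xi_{j1}>\dots>\xi_{js_j}$ and positive integers $m_{j1},\dots,m_{js_j}$ with sum $p$ be given in binary. Put
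\[
d=1+\tfrac12\Big((k-2)p^2-\sum_{j,l}m_{jl}^2\Big).
\]
In randomized time polynomial in the input length and $\max(d,0)$, one can decide whether there is an irreducible tuple of Hermitian $p\times p$ matrices with $H_1+\dots+H_k=0$ such that $\xi_{jl}$ is an eigenvalue of $H_j$ of multiplicity $m_{jl}$.
\end{corollary}

\begin{remark}[Time complexity]
Theorem~\ref{thm:main} falls short of a polynomial time algorithm for all inputs, because $g(\alpha)$ can be exponential in $L$. Some dependence on the bit length is unavoidable even when $g(\alpha)=0$. For the Kronecker quiver, a general representation of dimension $(a,a+2)$ is a sum of two indecomposables of dimensions $(b,b+1)$, with $b=\lfloor a/2\rfloor$ and $b=\lceil a/2\rceil$. It is semistable for the weight $(a+2,-a)$ exactly when $a$ is even. Parity cannot be tested with a bounded number of field operations and comparisons, so there is no strongly polynomial algorithm in that model.
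\end{remark}

\subsection{Generic stability and quiver varieties}
Reflection functors shrink a dimension vector, and they are used for this purpose in \cite{FM}. However, they exist only at sinks and sources, so the process usually stops while $\alpha$ is still large. For the doubled quiver with the preprojective relation one can reflect at every vertex. The difficulty is that such a reflection does not take representations of $Q$ to representations of any orientation of $Q$.

We get around this by computing a number. The \emph{energy} $E(\alpha,\sigma)$ is the least squared norm that the reversed arrows can have on the Nakajima quiver variety. It vanishes exactly when $\alpha$ is $\sigma$-semistable, and a reflection changes it by an explicit amount (Proposition~\ref{prop:reflect}). Exponentially many reflections may be needed to reach the fundamental region. A spectral gap confines the slow part of this process to Dynkin and extended Dynkin subquivers, where it can be carried out in polynomial time (Proposition~\ref{prop:reduce}). A vertex of weight zero blocks the process, but it then reveals a stable Jordan--H\"older factor, which we remove. This happens at most $n$ times.

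In the fundamental region, the dimension vector has size polynomial in $n$ and $g(\alpha)$, apart from multiples of isotropic roots. There the energy is the largest weight of a filtration on one generic representation (Proposition~\ref{prop:filtration}). The weight is still exponentially large, and we treat it one binary digit at a time.

\subsection{Related work}
The closest results are those of \cite{FM}, of Chindris, Collins and Kline \cite{CCK} for complete bipartite quivers, and of Vergne and Walter \cite{VW}. They are deterministic and rest on polyhedral models for Littlewood--Richardson coefficients. Both \cite{CCK} and \cite{VW} record the problem with binary dimension vectors as open.

Several of our tools come from elsewhere. Reduction to the fundamental region goes back to Kac \cite{Kac}. Reflections at arbitrary vertices were constructed by Crawley-Boevey and Holland \cite{CBH} and, as hyperk\"ahler isometries, by Nakajima \cite{Nak}. For star-shaped quivers they are an additive form of Katz's middle convolution \cite{Katz}. Tracking the energy through them is analogous to tracking Hodge data through Katz's algorithm, as in \cite{DS}. The function we minimize is the quiver version of Hitchin's Morse function \cite{Hit}. Lemma~\ref{lem:size} is a quantitative form of a finiteness statement known for star-shaped quivers from \cite{Osh}. The filtrations of Section~\ref{sec:filtrations} follow Simpson \cite{Sim}. Section~\ref{sec:weights} combines scaling in the style of \cite{EK} with a dimension count of the kind used in \cite{CB96}.

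\subsection{Organization and notation}
Section~\ref{sec:quivers} collects what we need about quiver representations. In Section~\ref{sec:energy} we relate semistability to the energy and reduce to the fundamental region, and in Section~\ref{sec:fundamental} we compute the energy there. Section~\ref{sec:algorithm} gives the algorithm and proves the results stated above. A computation in affine Weyl groups is deferred to Appendix~\ref{app:affine}.

An arrow $a$ has tail $ta$ and head $ha$. We let $r_{ij}$ be the number of arrows between $i$ and $j$ in either direction. The unit vectors are $\eps_i$, and $|\alpha|=\sum_i\alpha_i$. Inequalities between vectors are coordinatewise. We put $\sigma(\alpha)=\sum_i\sigma_i\alpha_i$, and write $\sigma(V)$ for the value of $\sigma$ on the dimension vector of $V$. Finally,
\[
\eu\alpha\beta=\sum_i\alpha_i\beta_i-\sum_a\alpha_{ta}\beta_{ha},\qquad q(\alpha)=\eu\alpha\alpha,
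\]
\[
(\alpha,\beta)=\eu\alpha\beta+\eu\beta\alpha,\qquad \{\alpha,\beta\}=\eu\alpha\beta-\eu\beta\alpha .
\]

\section{Quiver representations and stability}\label{sec:quivers}

\subsection{Stability notions}
A representation $V$ is \emph{$\sigma$-semistable} if $\sigma(V)=0$ and $\sigma(U)\le0$ for every subrepresentation $U$. It is \emph{$\sigma$-stable} if moreover $V\neq0$ and the inequality is strict for $U\ne0,V$. It is \emph{$\sigma$-polystable} if it is a direct sum of $\sigma$-stable representations. The semistable representations form an abelian category whose simple objects are the stable ones. Semistability and stability are open conditions. The orbit closure of a semistable representation contains a polystable one.

\begin{theorem}[King \cite{King}]\label{thm:king}
A representation of a quiver, possibly with oriented cycles, is $\sigma$-polystable if and only if it is isomorphic to a tuple of matrices $(x_a)$ with
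\[
\sum_{ta=i}x_a^*x_a-\sum_{ha=i}x_ax_a^*=\sigma_iI\qquad\text{for all }i.
\]
This tuple is unique up to unitary base change.
\end{theorem}

\subsection{General representations and roots}
For representations $V,W$ of dimensions $\beta,\gamma$ we have $\eu\beta\gamma=\dim\Hom(V,W)-\dim\Ext(V,W)$. Taking $W=V$ gives
\begin{equation}\label{eq:gq}
g(\alpha)\ge1-q(\alpha)\qquad(\alpha\ne0).
\end{equation}
Equality holds if a general representation has only scalar endomorphisms, that is, if $\alpha$ is a \emph{Schur root}. Stable dimension vectors are Schur roots. Let $\ext(\beta,\gamma)$ be the generic value of $\dim\Ext(V,W)$, and write $\beta\perp\gamma$ if $\ext(\beta,\gamma)=\eu\beta\gamma=0$.

\begin{theorem}\label{thm:general}
Let $\alpha,\beta,\gamma$ be dimension vectors.
\begin{enumerate}
\item \textup{(Schofield \cite{Sch})} A general representation of dimension $\beta+\gamma$ has a subrepresentation of dimension $\beta$ if and only if $\ext(\beta,\gamma)=0$.
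\item \textup{(Schofield \cite{Sch})} A Schur root $\alpha$ is stable for the weight $\{\alpha,\cdot\}$. If $q(\alpha)\ge0$, it is indivisible.
\item \textup{(Kac \cite{Kac})} A general representation of dimension $\sum_k\eta_k$ is a direct sum of indecomposables of dimensions $\eta_k$ if and only if the $\eta_k$ are Schur roots and $\ext(\eta_k,\eta_l)=0$ for $k\ne l$. The summands are then general. This is the canonical decomposition.
\item \textup{(Derksen--Weyman \cite{DW})} We have $\beta\perp\gamma$ if and only if $\beta$ is semistable for $-\eu\cdot\gamma$, if and only if $\gamma$ is semistable for $\eu\beta\cdot$.
\end{enumerate}
\end{theorem}

The Weyl group $\mathcal W$ is generated by the reflections $s_i\gamma=\gamma-(\gamma,\eps_i)\eps_i$. It preserves $(\cdot,\cdot)$, permutes the roots, and acts on weights by $(w\sigma)(\gamma)=\sigma(w^{-1}\gamma)$. Roots have connected support, and a root $\rho$ is \emph{real} if $q(\rho)=1$. The \emph{fundamental region} consists of the non-zero $\beta\ge0$ with connected support and $(\beta,\eps_i)\le0$ for all $i$. Such a $\beta$ has $q(\beta)\le0$. If $q(\beta)=0$, then its support is extended Dynkin and $\beta=m\delta$, where $\delta$ is the minimal imaginary root of the support \cite{Kac}.

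\subsection{Removing a stable real root}
Let $\rho$ be a $\sigma$-stable real root, and fix a stable representation $V_\rho$ of dimension $\rho$. Then $\Ext(V_\rho,V_\rho)=0$. Suppose that
\[
m=\max(\eu\rho\alpha,\eu\alpha\rho)>0.
\]
By \emph{removing $\rho$} we mean replacing $\alpha$ with $\alpha'=\alpha-m\rho$. The removal is \emph{clean} if $\alpha'\ge0$ and either $\rho\perp\alpha'$ or $\alpha'\perp\rho$.

\begin{lemma}\label{lem:remove}
In this situation the following hold.
\begin{enumerate}
\item Every $\sigma$-semistable representation of dimension $\alpha$ has $V_\rho^m$ as a subrepresentation or a quotient. The vector $\alpha$ is $\sigma$-semistable if and only if $\alpha'\ge 0$ and $\alpha'$ is $\sigma$-semistable.
\item Suppose $\alpha$ is $\sigma$-semistable. If $m=\eu\rho\alpha$ then $\rho\perp\alpha'$, and if $m=\eu\alpha\rho$ then $\alpha'\perp\rho$. In particular, the removal is clean.
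\item If the removal is clean, then $g(\alpha')\le g(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume $m=\eu\rho\alpha$ in (1) and (2). Let $V$ be semistable of dimension $\alpha$. Then $\dim\Hom(V_\rho,V)\ge m$. Since $V_\rho$ is simple among the semistable representations, $V_\rho^m$ embeds in $V$ with semistable quotient. The converse in (1) follows by taking direct sums. Theorem~\ref{thm:general}(1) now gives $\ext(m\rho,\alpha')=0$. The general representation of dimension $m\rho$ is $V_\rho^m$, and $\eu\rho{\alpha'}=0$. This proves (2).

For (3), say $\rho\perp\alpha'$. Consider the representations $V$ of dimension $\alpha$ for which $\Ext(V_\rho,V)=0$ and the evaluation map $\Hom(V_\rho,V)\otimes V_\rho\to V$ is injective. They form an open set, which contains $V_\rho^m\oplus V'$ for general $V'$. Take a general $V$ in this set and let $U\cong V_\rho^m$ be the image of the evaluation map. Then $\Hom(U,V/U)=\Ext(U,V/U)=0$. Hence $\Ext(V,V)$ surjects onto $\Ext(V,V/U)\cong\Ext(V/U,V/U)$.
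\end{proof}

Let $R$ be a finite set of $\sigma$-stable real roots. A \emph{sweep} goes through $R$ once and removes each $\rho$ for which the current value of $m$ is positive.

\begin{lemma}\label{lem:sweep}
If $\alpha$ is $\sigma$-semistable, then the vector $\alpha'$ obtained after $|R|$ sweeps satisfies $\eu\rho{\alpha'}\le0$ and $\eu{\alpha'}\rho\le0$ for all $\rho\in R$.
\end{lemma}

\begin{proof}
This is the Bellman--Ford argument. Write the current vector as $\alpha-\sum_\rho u_\rho\rho$. Visiting $\rho$ replaces $u_\rho$ with $\max(u_\rho,f_\rho(u),f'_\rho(u))$, where
\[
f_\rho(u)=\eu\rho\alpha-\sum_{\pi\ne\rho}\eu\rho\pi u_\pi,\qquad
f'_\rho(u)=\eu\alpha\rho-\sum_{\pi\ne\rho}\eu\pi\rho u_\pi .
\]
There are no non-zero maps between non-isomorphic stable representations, so the coefficients of the $u_\pi$ are non-negative integers. Thus the map $\Phi(u)_\rho=\max(0,f_\rho(u),f'_\rho(u))$ is monotone. After $k$ sweeps we have $u\ge\Phi^k(0)$, and $u$ never exceeds a fixed point of $\Phi$. The current vector stays non-negative by Lemma~\ref{lem:remove}, so the vectors $\Phi^k(0)$ are bounded. It suffices to show that $\Phi^{|R|}(0)$ is a fixed point.

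Consider rooted trees whose nodes have types in $R$. A node of type $\rho$ is labelled by $f_\rho$ or $f'_\rho$. Its weight is the constant term of its label, and its number of children of type $\pi$ is at most the coefficient of $u_\pi$. By induction, $\Phi^k(0)_\rho$ is the largest total weight of such a tree with at most $k$ levels and root of type $\rho$, the empty tree being allowed. Suppose a type occurs twice on a branch. The part of the tree between the two occurrences can be repeated indefinitely, so by boundedness its weight is at most zero, and we may cut it out. Hence the maximum is attained with at most $|R|$ levels.
\end{proof}

\section{Relating semistability to energy}\label{sec:energy}

\subsection{The energy of a dimension vector}
Put $V_i=\C^{\alpha_i}$. A representation of the doubled quiver is a pair $(x,y)$, with $x_a\colon V_{ta}\to V_{ha}$ and $y_a\colon V_{ha}\to V_{ta}$ for each arrow $a$ of $Q$. Define
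\begin{align*}
\mu_i(x,y)&=\sum_{ha=i}x_ay_a-\sum_{ta=i}y_ax_a,\\
\nu_i(x,y)&=\sum_{ta=i}(x_a^*x_a-y_ay_a^*)+\sum_{ha=i}(y_a^*y_a-x_ax_a^*).
\end{align*}
A \emph{solution} for $(\alpha,\sigma)$ is a pair with $\mu_i=0$ and $\nu_i=\sigma_iI$ for all $i$. Solutions up to unitary base change are the points of the Nakajima quiver variety. All norms below are Frobenius norms.

\begin{definition}
The \emph{energy} $E(\alpha,\sigma)$ is the infimum of $\|y\|^2=\sum_a\|y_a\|^2$ over all solutions. We put $E(\alpha,\sigma)=\infty$ if there is no solution, or if $\alpha\in\Z^n$ has a negative entry.
\end{definition}

Taking traces shows that $E(\alpha,\sigma)=\infty$ unless $\sigma(\alpha)=0$. The energy is additive over the connected components of the support of $\alpha$.

\begin{lemma}\label{lem:zero}
The infimum is attained when it is finite. A dimension vector $\alpha$ is $\sigma$-semistable if and only if $E(\alpha,\sigma)=0$.
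\end{lemma}

\begin{proof}
Since $Q$ is acyclic, there are numbers $f_i$ with $f_{ta}>f_{ha}$ for all $a$. A solution satisfies
\[
\sum_if_i\sigma_i\alpha_i=\sum_a(f_{ta}-f_{ha})(\|x_a\|^2-\|y_a\|^2).
\]
So a bound on $y$ gives a bound on $x$, and the infimum is attained by compactness. By Theorem~\ref{thm:king}, a solution with $y=0$ exists exactly when $\alpha$ is $\sigma$-semistable.
\end{proof}

\subsection{Reflection functors}
For a vertex $i$, put
\[
c_i(\alpha,\sigma)=\tfrac12|\sigma_i|(\alpha,\eps_i)+\tfrac12\sigma_i\{\eps_i,\alpha\}
=\begin{cases}\sigma_i\eu{\eps_i}\alpha&\text{if }\sigma_i\ge0,\\
-\sigma_i\eu\alpha{\eps_i}&\text{if }\sigma_i\le0.\end{cases}
\]

\begin{proposition}\label{prop:reflect}
Let $i$ be any vertex of $Q$.
\begin{enumerate}
\item If $\sigma_i\ne0$, then $E(\alpha,\sigma)=E(s_i\alpha,s_i\sigma)+c_i(\alpha,\sigma)$ for all $\alpha\in\Z^n$.
\item If $\sigma_i=0$, $\alpha\ge0$ and $(\alpha,\eps_i)>0$, then $E(\alpha,\sigma)=E(\alpha-\eps_i,\sigma)$.
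\end{enumerate}
\end{proposition}

\begin{proof}
Take a solution for $(\alpha,\sigma)$. Let $W$ be the orthogonal sum, over the arrows at $i$, of the spaces at their other ends. Let $A\colon V_i\to W$ have components $x_a$ for $ta=i$ and $y_a$ for $ha=i$. Let $B\colon W\to V_i$ have components $-y_a$ for $ta=i$ and $x_a$ for $ha=i$. The equations at $i$ read
\[
BA=0,\qquad A^*A-BB^*=\sigma_iI.
\]
Put $T=AA^*-B^*B$. An arrow $a$ between $i$ and $j$ contributes the diagonal block $-(AB)_{aa}$ to $\mu_j$ and the block $-T_{aa}$ to $\nu_j$.

(1) Suppose first that $s=\sigma_i>0$. Then $A=J(s+BB^*)^{1/2}$ for an isometric embedding $J$. Let $V'_i=(\operatorname{im}A)^\perp$, which has dimension $(s_i\alpha)_i$, and let $P=I-JJ^*$ be the projection onto it. We have $B=BP$. Define
\[
A'=JB|_{V'_i}\colon V'_i\to W,\qquad B'=(s+B^*B)^{1/2}P\colon W\to V'_i .
\]
Since $PJ=0$ and $B(s+B^*B)^{1/2}=(s+BB^*)^{1/2}B$, we get $B'A'=0$ and $A'B'=AB$. Moreover
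\[
A'^*A'-B'B'^*=-sI,\qquad A'A'^*=AA^*-sJJ^*,\qquad B'^*B'=B^*B+sP .
\]
Hence $T'=T-\sigma_iI$, and $\|A\|^2+\|B\|^2$ changes by $-|\sigma_i|(\alpha,\eps_i)$. If $\sigma_i<0$, we apply this construction to the pair $(B^*,A^*)$, and then interchange the two resulting maps and take adjoints. The same conclusions hold. Since $(s_i\sigma)_i=-\sigma_i$ and $(s_i\sigma)_j=\sigma_j+r_{ij}\sigma_i$, replacing $(A,B)$ by $(A',B')$ gives a solution for $(s_i\alpha,s_i\sigma)$.

The arrows at $i$ contribute
\[
\tfrac12\Big(\|A\|^2+\|B\|^2-\sum_{ta=i}\operatorname{tr}T_{aa}+\sum_{ha=i}\operatorname{tr}T_{aa}\Big)
\]
to $\|y\|^2$. For an arrow with other end $j$, the trace of $T_{aa}$ drops by $\sigma_i\alpha_j$. So $\|y\|^2$ drops by exactly $c_i(\alpha,\sigma)$. This proves $E(s_i\alpha,s_i\sigma)\le E(\alpha,\sigma)-c_i(\alpha,\sigma)$, which is trivial if there is no solution. The reverse inequality follows because $c_i(s_i\alpha,s_i\sigma)=-c_i(\alpha,\sigma)$.

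(2) Here $A^*A=BB^*$, so $\ker A=\ker B^*$, and $A$ and $B$ have the same rank. Since $BA=0$, this rank is at most $\frac12\dim W<\alpha_i$. So we may delete a line of $V_i$ on which $A$ and $B^*$ vanish. Conversely, such a line can be added to any solution for $\alpha-\eps_i$.
\end{proof}

For example, take the quiver $1\to2$ with $\alpha=(1,1)$ and $\sigma=(t,-t)$, $t\neq0$. Reflection at $1$ gives the vector $\eps_2$, which has energy zero. Thus $E(\alpha,\sigma)=c_1(\alpha,\sigma)=\max(0,-t)$.

\subsection{A polynomial time reduction to the fundamental region}
Call a sequence of reflections \emph{admissible} for $\sigma$ if each is made at a vertex where the current weight is non-zero. Let $w$ be the product of such a sequence. Summing the corrections in Proposition~\ref{prop:reflect}(1) gives a linear functional $c$, the \emph{cost} of the sequence, with
\begin{equation}\label{eq:cost}
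E(\gamma,\sigma)=E(w\gamma,w\sigma)+c(\gamma)\qquad\text{for all }\gamma\in\Z^n.
\end{equation}

\begin{proposition}\label{prop:reduce}
Given $\alpha\ge0$ and $\sigma$, one can compute in deterministic polynomial time the matrix $w$ and the cost $c$ of an admissible sequence such that one of the following holds:
\begin{enumerate}
\item[(a)] $w\alpha$ has a negative entry;
\item[(b)] $w\alpha\ge0$, and $(w\alpha,\eps_i)\le0$ for all $i$;
\item[(c)] $w\alpha\ge0$, and $(w\alpha,\eps_i)>0$ for some $i$ with $(w\sigma)_i=0$.
\end{enumerate}
\end{proposition}

The sequence itself may be exponentially long. We need the following lemma, which is proved in Appendix~\ref{app:affine}.

\begin{lemma}\label{lem:tame}
Let $S$ be a set of vertices spanning a Dynkin or extended Dynkin subquiver, and let $\alpha\ge0$. In polynomial time one can compute $w$ and $c$ for an admissible sequence of reflections in $S$ with $w\alpha\le\alpha$, such that \textup{(a)} or \textup{(c)} holds, or else $w\alpha\ge 0$ and $(w\alpha,\eps_i)\le0$ for all $i\in S$. The bit length of $w$ is bounded by a polynomial in that of $(Q,\alpha)$.
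\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Put $\eta=1/(100n)$. We work in rounds. At the start of a round, with current vector $\alpha$, let
\[
S=\Big\{i\ \Big|\ \alpha_i>0,\ \sum_jr_{ij}\alpha_j\le(2+\eta)\alpha_i\Big\}.
\]
The adjacency matrix of $S$ has spectral radius at most $2+\eta$, as the positive vector $\alpha|_S$ shows.

We claim that every component of $S$ is Dynkin or extended Dynkin. Otherwise it properly contains an extended Dynkin graph, whose minimal imaginary root $\delta$ has entries at most $6$. Put $v=\delta$ if there is a further edge between the vertices of this graph. If there is none, put $v=2\delta+\eps_j$ for a vertex $j\in S$ outside the graph and adjacent to it. In both cases $(v,v)\le-2$ and $\sum_iv_i^2\le144n$. The Rayleigh quotient of $v$ is then at least $2+1/(72n)$, a contradiction.

Apply Lemma~\ref{lem:tame} to the components of $S$ in turn, stopping if (a) or (c) occurs. Different components are not adjacent, so if we do not stop, the new vector $\alpha'$ has $(\alpha',\eps_i)\le0$ for all $i\in S$. Suppose that (b) fails. Then $(\alpha',\eps_i)>0$ for some $i\notin S$, and $\alpha'_i=\alpha_i>0$. Thus
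\[
\sum_jr_{ij}\alpha'_j<2\alpha_i<\frac{2}{2+\eta}\sum_jr_{ij}\alpha_j .
\]
So some entry of $\alpha$ has dropped by a factor of more than $1+\eta/2$. The entries are non-negative integers and never increase. Hence there are $O(n^2L)$ rounds. Each round adds polynomially many bits to $w$, to the current weight and to the cost.
\end{proof}

Case (c) produces a stable real root.

\begin{lemma}\label{lem:casec}
In case \textup{(c)}, put $\rho=w^{-1}\eps_i$. Then $\rho$ is a positive real root with $(\alpha,\rho)>0$. If $\alpha$ is $\sigma$-semistable, then $c(\rho)=0$. If $c(\rho)=0$, then $\rho$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
Since $E(\eps_i,w\sigma)=0$, equation \eqref{eq:cost} gives $E(\rho,\sigma)=c(\rho)$. In particular $\rho\ge0$ and $c(\rho)\ge0$. Also $(\alpha,\rho)=(w\alpha,\eps_i)>0$. By Proposition~\ref{prop:reflect}(2),
\[
E(\alpha,\sigma)=E(w\alpha-\eps_i,w\sigma)+c(\alpha)=E(\alpha-\rho,\sigma)+c(\rho).
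\]
So $E(\alpha,\sigma)=0$ forces $c(\rho)=0$.

If $c(\rho)=0$, then $\rho$ is semistable. If it were not stable, it would be a sum $\gamma+\gamma'$ of non-zero semistable dimension vectors. By \eqref{eq:cost}, both $w\gamma$ and $w\gamma'$ would have finite energy, and so would be non-negative. This is impossible, because their sum is $\eps_i$.
\end{proof}

\section{Energy in the fundamental region}\label{sec:fundamental}

The goal of this section is the following.

\begin{proposition}\label{prop:compute}
For $\beta$ in the fundamental region, $E(\beta,\sigma)$ can be computed in randomized time polynomial in $-q(\beta)$ and the bit length of $(Q,\beta,\sigma)$.
\end{proposition}

We replace $Q$ by the support of $\beta$, and we assume $\sigma(\beta)=0$, since the energy is infinite otherwise.

\subsection{Vectors in the fundamental region}

\begin{lemma}\label{lem:size}
Suppose $M=-(\beta,\beta)>0$. Then $\beta_i\le24n^2M$ and $r_{ij}\le3M$ for all $i,j$.
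\end{lemma}

\begin{proof}
Let $T=\{i\mid(\beta,\eps_i)=0\}$. We have $M=\sum_j\beta_j|(\beta,\eps_j)|$. So for $j\notin T$,
\[
\beta_j\le M,\qquad \sum_ir_{ij}\beta_i=2\beta_j+|(\beta,\eps_j)|\le3M .
\]
Let $C$ be the Cartan matrix of a component $T'$ of $T$. Then $C\beta|_{T'}=b$, where $b_i=\sum_{j\notin T}r_{ij}\beta_j$. The vector $b$ is non-negative, and it is non-zero because $Q$ is connected and $T$ is a proper subset. Hence $T'$ is Dynkin. If $b_i\ne0$, then $i$ has a neighbour outside $T$, so $b_i\le2\beta_i\le6M$. The entries of the inverse of a Dynkin Cartan matrix of size at most $n$ are at most $4n$. Both bounds follow.
\end{proof}

Suppose instead that $\beta=m\delta$. By the decomposition theorem for quiver varieties (\cite{CB02} and \cite[Theorem~1.4]{BS}), direct sum identifies the quiver variety for $(m\delta,\sigma)$ with the $m$th symmetric power of the one for $(\delta,\sigma)$. By the uniqueness in Theorem~\ref{thm:king}, every solution for $m\delta$ is therefore an orthogonal sum of $m$ solutions for $\delta$. Thus
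\begin{equation}\label{eq:isotropic}
E(m\delta,\sigma)=mE(\delta,\sigma).
\end{equation}

\begin{lemma}[Kac \cite{Kac}]\label{lem:kac}
Let $0\le\gamma\le\beta$ with $\gamma\ne0,\beta$. Then $(\gamma,\beta-\gamma)<0$, unless $q(\beta)=0$ and $\gamma$ is proportional to $\beta$.
\end{lemma}

\begin{proof}
With $u_i=\gamma_i/\beta_i$ we have
\[
(\gamma,\beta-\gamma)=\sum_i\beta_i(\beta,\eps_i)u_i(1-u_i)-\sum_a\beta_{ta}\beta_{ha}(u_{ta}-u_{ha})^2 .\qedhere
\]
\end{proof}

\subsection{Energy and filtrations}\label{sec:filtrations}
In this subsection, assume that $q(\beta)<0$ or $\beta=\delta$. Let $\mathcal Y$ be the variety of pairs $(x,y)$ of dimension $\beta$ for which every $\mu_i(x,y)$ is a scalar $\lambda_i$. Taking traces shows that $\lambda$ lies in $\Lambda=\{\lambda\in\C^n\mid\lambda(\beta)=0\}$. Put $p(\gamma)=1-q(\gamma)$.

\begin{theorem}[Crawley-Boevey {\cite[Theorems 1.1 and 1.2]{CB01}}]\label{thm:cb}
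The map $\mu$, with values in the tuples of matrices of total trace zero, is flat if $p(\beta)\ge\sum_kp(\beta^k)$ for every decomposition $\beta=\sum_k\beta^k$ into positive roots. For a positive root $\beta$ and $\lambda\in\Lambda$, the fibre $\mu^{-1}(\lambda)$ is irreducible if the inequality is strict for every decomposition into two or more positive roots with $\lambda(\beta^k)=0$.
\end{theorem}

\begin{lemma}\label{lem:irreducible}
The variety $\mathcal Y$ is irreducible, and $\mathcal Y\to\Lambda$ is dominant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kac}, any decomposition of $\beta$ with at least two parts has two parts $\gamma,\gamma'$ with $(\gamma,\gamma')\le-1$. We have
\[
p(\gamma+\gamma')=p(\gamma)+p(\gamma')-1-(\gamma,\gamma').
\]
Merging such parts repeatedly gives $p(\beta)\ge\sum_kp(\beta^k)$. So $\mu$ is flat, and by base change $\mathcal Y\to\Lambda$ is flat, hence open.

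For very general $\lambda\in\Lambda$, the only integer vectors killed by $\lambda$ are proportional to $\beta$. If $\beta=\delta$, there is no proper decomposition into such vectors. If $q(\beta)<0$, any two such positive vectors have $(\gamma,\gamma')\le-2$, so the inequality is strict. Thus a very general fibre is irreducible. If $\mathcal Y$ had two disjoint non-empty open subsets, a very general fibre would meet both, which is impossible.
\end{proof}

Call a point of $\mathcal Y$ \emph{generic} if it lies on no proper closed subset defined over $\QQ$. For fixed $x$, the equations of $\mathcal Y$ are linear and homogeneous in $y$. By Lemma~\ref{lem:irreducible}, we get a generic point as follows. Choose $x$ with algebraically independent entries, solve for $y$, and combine the basis of solutions using further algebraically independent coefficients.

A \emph{filtration} of $(x,y)$ is a chain $V=F^0\supseteq F^1\supseteq\cdots$ of subspaces $F^k=\bigoplus_iF^k_i$ that is eventually zero and satisfies
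\[
x_aF^k\subseteq F^k,\qquad y_aF^{k+1}\subseteq F^k\qquad\text{for all $a$ and }k\ge0.
\]
Its \emph{weight} is $\sum_{k\ge1}\sigma(F^k)=\sum_kk\,\sigma(F^k/F^{k+1})$.

\begin{proposition}\label{prop:filtration}
Let $(x,y)$ be a generic point of $\mathcal Y$. Then $E(\beta,\sigma)$ is the largest weight of a filtration of $(x,y)$. The maximum is attained by a filtration with $F^{|\beta|}=0$.
\end{proposition}

\begin{proof}
If $F^k=F^{k+1}$, this space is invariant under $x$ and $y$. Taking traces on it gives $\lambda(F^k)=0$. Since $\lambda$ is generic in $\Lambda$, the dimension vector of $F^k$ is proportional to $\beta$, and so $\sigma(F^k)=0$. Deleting the repetition leaves a filtration of the same weight. Hence the maximum exists, and it is attained by a filtration $F$ with $F^{|\beta|}=0$. Let $e$ be its weight.

We use the following identity. Take a solution $(x',y')$ and an orthogonal grading $V_i=\bigoplus_kV_i^k$ at each vertex. Multiply the equation $\nu_i=\sigma_iI$ by the operator that acts as $k$ on $V_i^k$, take traces, and sum over $i$. This gives
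\begin{equation}\label{eq:trace}
\sum_kk\,\sigma(V^k)=\sum_{k,l}(k-l)\big(\|x'^{\,lk}\|^2+\|y'^{\,lk}\|^2\big),
\end{equation}
where the superscript $lk$ denotes the blocks from degree $k$ to degree $l$.

First we show $e\le E(\beta,\sigma)$. Consider the points of $\mathcal Y$ that have a filtration with the same dimension vectors as $F$. They form a closed set defined over $\QQ$, because flag varieties are projective. This set contains a generic point, so it is all of $\mathcal Y$. In particular, any solution $(x',y')$ has such a filtration. Split it orthogonally. Then $x'$ does not lower degrees and $y'$ lowers them by at most one. So \eqref{eq:trace} gives $e\le\|y'\|^2$.

For the reverse inequality, let $G=\bigoplus_kF^k/F^{k+1}$. The maps $x$ and $y$ induce maps on $G$ of degrees $0$ and $-1$. These satisfy $\mu=0$, because $\mu_i(x,y)$ is a scalar and so induces zero in degree $-1$. Regard $G$ as a representation of the quiver with vertices $(i,k)$, and give $(i,k)$ the weight $\sigma_i$.

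We claim that $G$ is semistable. Let $U=\bigoplus_kU^k$ be a subrepresentation. Put $\widetilde F^0=V$, and for $k\ge0$ let $\widetilde F^{k+1}$ be the preimage of $U^k$ in $F^k$. Then $\widetilde F$ is a filtration of weight $e+\sigma(U)$. Hence $\sigma(U)\le0$, as claimed.

By Theorem~\ref{thm:king}, the orbit closure of $G$ contains a solution $(x',y')$ in which $x'$ has degree $0$ and $y'$ has degree $-1$. For this solution, \eqref{eq:trace} reads $e=\|y'\|^2$.
\end{proof}

\subsection{Maximizing a weight over subrepresentations}\label{sec:weights}
Filtrations are the subrepresentations of an auxiliary representation. Fast algorithms for stability of a given representation such as \cite{IOS,MS} take time polynomial in the absolute values of the weights. Our weights are too large for this, so we use the following procedure. It works with complex numbers by field operations and zero tests. It may also request a number algebraically independent of all earlier ones, and this is what choosing something \emph{generically} will mean.

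\begin{lemma}\label{lem:weights}
Let $V$ be a representation of a quiver, given by matrices. The maximum of $\sigma(U)$ over all subrepresentations $U\subseteq V$ can be computed in a number of such steps that is polynomial in the size of $V$ and the bit length of $\sigma$.
\end{lemma}

Let $N\ge1$ be the total dimension of $V$. The subrepresentations form a variety of dimension at most $N^2$. Put $K=4N^2$ and $r=5N^2$. A \emph{frame} is a space with a decomposition $X=\bigoplus_iV_i^{a_i}\oplus X'\oplus X''$. For a subrepresentation $U$, let $X(U)=\bigoplus_iU_i^{a_i}\oplus X'$. For a linear map $A\colon X\to Y$ between frames, define
\[
\cut_A(U)=\operatorname{rank}\big(X(U)\xrightarrow{\ A\ }Y/Y(U)\big).
\]
Call $A$ \emph{standard} if $X$ and $Y$ both have all $a_i=r$, and $X'=\C^r$, $X''=0$, $Y'=0$, $Y''=\C^r$. For two functions on subrepresentations, write $f\equiv f'$ if $\min(f,K)=\min(f',K)$ everywhere. We need two operations, each of which takes polynomially many steps.

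\begin{lemma}\label{lem:compress}
Given $A\colon X\to Y$, one can compute a standard map $A'$ with $\cut_{A'}\equiv\cut_A$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the linear space of maps $V\oplus\C\to X$ that send each $V_i$ to its copies by scalars and send $\C$ into $X'$. For each $U$, the images of $U\oplus\C$ under these maps span $X(U)$. Compose $A$ with a tuple $(\zeta_1,\dots,\zeta_r)\in\mathcal C^r$. This does not increase $\cut_A(U)$.

Fix $U$ and add the $\zeta_j$ one at a time. While the rank is below $\cut_A(U)$, the $\zeta_j$ that fail to increase it form a proper linear subspace of $\mathcal C$. If the final rank is below $\min(\cut_A(U),K)$, there were at least $r-K+1$ failures. So the tuples that are bad for $U$ have codimension greater than $N^2$, and a generic tuple is good for all $U$ at once. This puts the domain in standard form. For the codomain, apply the same argument to the transpose, with the annihilators of the $U_i$ in place of the $U_i$.
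\end{proof}

\begin{lemma}\label{lem:invert}
Let $A\colon X\to Y$ with $X''=0$ and $Y'=0$. One can compute an integer $\kappa$ and a map $A'$ between frames such that
\[
\cut_{A'}(U)=\cut_A(U)+\dim Y(U)-\dim X(U)+\kappa\quad\text{for all }U,
\]
and $\min_U\cut_{A'}(U)\le N^2$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the space of maps $X\to Y$ that vanish on $X'$, have no component in $Y''$, and whose blocks $V_i\to V_j$ are linear combinations of path maps of $V$. Trivial paths are included. A basis is found by linear algebra. Choose $Z\in\mathcal Z$ generically and put $\kappa=\dim\ker(A+Z)$. Since $ZX(U)\subseteq Y(U)$, we have $\cut_{A+Z}=\cut_A$.

The variety of pairs $(Z,v)\in\mathcal Z\times X$ with $(A+Z)v=0$ has dimension at least $\dim\mathcal Z+\kappa$. For such a pair, let $U$ be the subrepresentation generated by the components of $v$ in the copies of the $V_i$. Then $\mathcal Zv=Y(U)$, so $v\in X(U)$ and $Av\in Y(U)$. Given $U$, the vector $v$ thus lies in a space of dimension $\dim X(U)-\cut_A(U)$. Given $v$, the map $Z$ lies in an affine space of dimension $\dim\mathcal Z-\dim Y(U)$. Hence
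\begin{equation}\label{eq:kappa}
\kappa\le N^2+\max_U\big(\dim X(U)-\cut_A(U)-\dim Y(U)\big).
\end{equation}

Choose $P\colon X\to\C^\kappa$ injective on $\ker(A+Z)$, and a complement $D$ to the image of $A+Z$. Then
\[
H\colon \widehat X=X\oplus D\longrightarrow\widehat Y=Y\oplus\C^\kappa,\qquad H(v,u)=\big((A+Z)v+u,\,Pv\big)
\]
is an isomorphism. Make these spaces into frames by setting $\widehat X''=D$ and $\widehat Y'=\C^\kappa$. Then $\cut_H=\cut_A$. With $t=\dim(H\widehat X(U)\cap\widehat Y(U))$, we have
\[
\cut_H(U)=\dim X(U)-t,\qquad\cut_{H^{-1}}(U)=\dim Y(U)+\kappa-t .
\]
So $A'=H^{-1}$ satisfies the stated formula, and \eqref{eq:kappa} bounds its minimum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Use binary expansions to write $\tau^0=0$ and $\tau^{k+1}=2\tau^k+\omega^k$ with all entries of $\omega^k$ in $\{-1,0,1\}$, ending at $\tau^l=(N^2+1)\sigma$. We construct standard maps $A_k$ and integers $b_k$ with
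\begin{equation}\label{eq:invariant}
\cut_{A_k}\equiv b_k-\tau^k,\qquad\min_U\cut_{A_k}(U)\le N^2 .
\end{equation}
Start with $A_0=0$ and $b_0=0$. Given $A_k$, form $A_k\oplus A_k$. Extend it by zero, adding a copy of $V_i$ to the domain when $\omega^k_i=1$ and to the codomain when $\omega_i^k=-1$. For this map, $\dim X(U)-\dim Y(U)=2r+\omega^k(U)$. Lemma~\ref{lem:invert} gives $A'$ with
\[
\cut_{A'}=2\cut_{A_k}-\omega^k+\kappa-2r .
\]
Put $b_{k+1}=2b_k+\kappa-2r$. Evaluating at a minimizer of $\cut_{A_k}$ and using $\cut_{A'}\ge0$, we get $\kappa-2r\ge-2N^2-N$.

If $\cut_{A_k}(U)<K$, then $\cut_{A'}(U)=b_{k+1}-\tau^{k+1}(U)$. Otherwise both of these numbers are at least $2K-2N^2-2N\ge K$. Applying Lemma~\ref{lem:compress} to $A'$ therefore gives a map $A_{k+1}$ that satisfies \eqref{eq:invariant}.

At the end, $0\le b_l-(N^2+1)\max_U\sigma(U)\le N^2$. So the maximum is $\lfloor b_l/(N^2+1)\rfloor$.
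\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compute}]
By \eqref{eq:isotropic} we may assume $q(\beta)<0$ or $\beta=\delta$. Then $|\beta|$ and the number of arrows are polynomial in $n$ and $-q(\beta)$, by Lemma~\ref{lem:size} in the first case. Construct a generic point $(x,y)$ of $\mathcal Y$. Form the representation that has the space $V_i$ at a vertex $(i,k)$ of weight $\sigma_i$, for $1\le k\le|\beta|$. Its maps are the $x_a$ within each level, together with the $y_a$ and the identity maps from each level $k+1$ to level $k$. Its subrepresentations are the filtrations with $F^{|\beta|+1}=0$. By Proposition~\ref{prop:filtration}, Lemma~\ref{lem:weights} computes the energy.

To run this on a Turing machine, treat the algebraically independent numbers as variables. Store each field element as a quotient of two gates of a division-free arithmetic circuit, which grows by a bounded amount per operation. A zero test is then an identity test for a circuit of polynomial size. It can be done in randomized polynomial time with exponentially small error \cite{IM}.
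\end{proof}

\section{Algorithms for generic stability}\label{sec:algorithm}

\subsection{A polynomial time algorithm for real Schur roots}

\begin{lemma}\label{lem:real}
Given a real Schur root $\rho$ and a weight $\tau$, one can decide in deterministic polynomial time whether $\rho$ is $\tau$-semistable. Consequently, one can decide in polynomial time whether a removal is clean.
\end{lemma}

\begin{proof}
Choose an integer $C$ larger than $|\{\rho,\gamma\}|$ for all $0\le\gamma\le\rho$, and put $\tau'=C\tau+\{\rho,\cdot\}$. By Theorem~\ref{thm:general}(2), $\rho$ is $\tau$-semistable if and only if it is $\tau'$-stable. Apply Proposition~\ref{prop:reduce} to $(\rho,\tau')$. We claim that $\rho$ is $\tau'$-stable if and only if we reach case (c) with $w\rho=\eps_i$ and $c(\rho)=0$.

This condition is sufficient by Lemma~\ref{lem:casec}. Conversely, let $\rho$ be $\tau'$-stable. Case (a) is excluded by \eqref{eq:cost}, and case (b) by $q(\rho)=1$. In case (c), Lemma~\ref{lem:casec} gives a stable root $\rho'=w^{-1}\eps_i$ with $c(\rho')=0$ and $(\rho,\rho')>0$. There is then a non-zero map between stable representations of these two dimensions, so $\rho=\rho'$. This proves the claim. The last statement follows from Theorem~\ref{thm:general}(4).
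\end{proof}

\subsection{A randomized algorithm for $\sigma$-semistability}
Algorithm~\ref{alg:main} combines the previous sections.

\begin{Algorithm}
\textbf{Input:} An acyclic quiver $Q$, a dimension vector $\alpha$ and a weight $\sigma$.

\textbf{Output:} \textbf{Yes} if $\alpha$ is $\sigma$-semistable, and \textbf{No} otherwise.

\smallskip
Start with $R=\emptyset$.
\begin{enumerate}
\item Apply Proposition~\ref{prop:reduce} to $(\alpha,\sigma)$. In case (a), output \textbf{No}. In case (b), go to step (3). In case (c), put $\rho=w^{-1}\eps_i$. If $c(\rho)\ne0$ or $|R|=n$, output \textbf{No}. Otherwise add $\rho$ to $R$.
\item Update $\alpha$ by $|R|$ sweeps through $R$. Output \textbf{No} as soon as a removal is not clean, or if a removal is still possible after the last sweep. Otherwise return to step (1).
\item Write $w\alpha=\beta_1+\dots+\beta_k$ according to the connected components of its support. Compute each $E(\beta_j,w\sigma)$ by Proposition~\ref{prop:compute}. Output \textbf{Yes} if $c(\alpha)+\sum_jE(\beta_j,w\sigma)=0$, and \textbf{No} otherwise.
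\end{enumerate}
\caption{Deciding generic semistability.}\label{alg:main}
\end{Algorithm}

\begin{proposition}\label{prop:algorithm}
Algorithm~\ref{alg:main} is correct. Steps \textup{(1)} and \textup{(2)} take deterministic time $\poly(L)$ in total. If $\alpha^0$ is the input vector, then in step \textup{(3)} either $\alpha=0$ or $\sum_j-q(\beta_j)<g(\alpha^0)$. In particular, the total time is $\poly(L,g(\alpha^0))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:casec}, the elements of $R$ are $\sigma$-stable real roots. So by Lemma~\ref{lem:remove}, the current vector $\alpha$ is semistable if and only if $\alpha^0$ is. The answer in step (3) is correct by \eqref{eq:cost} and Lemma~\ref{lem:zero}. The root $\rho$ found in step (1) is not yet in $R$, since $(\alpha,\rho)>0$ and no removal is possible at that point.

Suppose $\alpha^0$ is semistable. We must show that steps (1) and (2) do not output \textbf{No}. By \eqref{eq:cost} and Lemmas~\ref{lem:casec}, \ref{lem:remove}(2) and~\ref{lem:sweep}, only the test $|R|=n$ needs attention. It suffices to show that the roots found are linearly independent.

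Let $t\ge1$, and let $\rho$ be found when the current vector is $\alpha$. Apply Lemma~\ref{lem:remove}(1) to $t$ times each of the earlier vectors. It shows that every semistable representation of dimension $t\alpha^0$ has a subquotient of dimension $t\alpha$ in the category of semistable representations. As $(\alpha,\rho)>0$, this subquotient has a non-zero map to or from $V_\rho$. Hence $V_\rho$ is a Jordan--H\"older factor of every semistable representation of dimension $t\alpha^0$.

Now suppose $\sum_\rho k_\rho\rho=0$ is a non-trivial rational relation among the roots found. Take a polystable representation of dimension $\alpha^0$, in which $V_\rho$ has multiplicity $m_\rho$. Choose a rational $u$ such that all $m_\rho-uk_\rho$ are non-negative and one is zero. Use these as new multiplicities, keep the other summands, and clear denominators. We obtain a polystable representation of some dimension $t\alpha^0$ that lacks one of the $V_\rho$. This contradiction proves correctness.

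Step (1) is run at most $n+1$ times, always with the original weight and a vector $\alpha\le\alpha^0$. Step (2) takes polynomial time by Lemma~\ref{lem:real}. If we reach step (3), every removal was clean, whether or not $\alpha^0$ is semistable. So $g(\alpha)\le g(\alpha^0)$ by Lemma~\ref{lem:remove}(3). For $\alpha\ne0$, inequality \eqref{eq:gq} gives
\[
\sum_j-q(\beta_j)=-q(\alpha)<g(\alpha)\le g(\alpha^0).
\]
Each term on the left is non-negative, so Proposition~\ref{prop:compute} gives the time bound.
\end{proof}

\subsection{Detecting stability and polystability}
Both notions reduce to semistability. For $i\ne j$, let $\tau^{ij}$ be the weight $\gamma\mapsto\alpha_j\gamma_i-\alpha_i\gamma_j$.

\begin{lemma}\label{lem:stable}
A dimension vector $\alpha\ne0$ is $\sigma$-stable if and only if both of the following hold:
\begin{enumerate}
\item $\alpha$ is indivisible or $q(\alpha)<0$;
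\item $\alpha$ is semistable for $\sigma$ and for all the weights $(|\alpha|^2+1)\sigma+\tau^{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be stable. Then (1) holds by Theorem~\ref{thm:general}(2), and (2) holds because $|\tau^{ij}(\gamma)|\le|\alpha|^2$ for $0\le\gamma\le\alpha$. Conversely, suppose (2) holds and $\alpha$ is not stable. Then a general representation has a proper non-zero subrepresentation of some dimension $\gamma$ with $\sigma(\gamma)=0$. Since $\tau^{ji}=-\tau^{ij}$, condition (2) forces $\tau^{ij}(\gamma)=0$ for all $i,j$. So $\gamma=t\alpha$ with $0<t<1$, and $\alpha$ is divisible. By Theorem~\ref{thm:general}(1), $0\le\eu\gamma{\alpha-\gamma}=t(1-t)q(\alpha)$. Thus (1) fails.
\end{proof}

Suppose Algorithm~\ref{alg:main} outputs \textbf{Yes}. In the notation of step (3), put $\gamma_j=w^{-1}\beta_j$ if $q(\beta_j)<0$, and $\gamma_j=w^{-1}\delta$ if $\beta_j=m\delta$.

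\begin{lemma}\label{lem:polystable}
A $\sigma$-semistable input is $\sigma$-polystable if and only if $\eu\rho\alpha=\eu\alpha\rho$ at every removal and every $\gamma_j$ is a $\sigma$-stable dimension vector.
\end{lemma}

\begin{proof}
Consider one removal. If $\alpha$ is polystable, then $V_\rho$ is a summand of a general representation. By Theorem~\ref{thm:general}(3), both $\eu\rho\alpha$ and $\eu\alpha\rho$ equal its multiplicity, and $\alpha'$ is polystable. Conversely, if the two numbers agree, then $\rho\perp\alpha'$ and $\alpha'\perp\rho$ by Lemma~\ref{lem:remove}(2). A general representation is then $V_\rho^m\oplus V'$ with $V'$ general, so $\alpha$ is polystable if $\alpha'$ is. It remains to treat the final vector $\alpha$.

Suppose the $\gamma_j$ are stable. For $j\ne l$ there are no non-zero maps between stable representations of dimensions $\gamma_j$ and $\gamma_l$. Since $(\gamma_j,\gamma_l)=0$, we get $\ext(\gamma_j,\gamma_l)=0$. If $q(\gamma_j)=0$, then two general representations of dimension $\gamma_j$ are non-isomorphic, so also $\ext(\gamma_j,\gamma_j)=0$. Hence the canonical decomposition of $\alpha$ consists of copies of the $\gamma_j$, and $\alpha$ is polystable.

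Conversely, let $\alpha$ be polystable, with canonical decomposition $\sum_k\eta_k$. The $\eta_k$ are stable, so $w\eta_k\ge0$ by \eqref{eq:cost}. Therefore $(\eta_k,\alpha)=(w\eta_k,w\alpha)\le0$. For $k\ne l$ we have $(\eta_k,\eta_l)=0$, unless $\eta_k=\eta_l$ is real. A real $\eta_k$ would thus have $(\eta_k,\alpha)>0$, so none is real. It follows that $(w\eta_k,w\alpha-w\eta_k)=0$. The root $w\eta_k$ has connected support, so $w\eta_k\le\beta_j$ for some $j$. By Lemma~\ref{lem:kac}, either $q(\beta_j)<0$ and $w\eta_k=\beta_j$, or $\beta_j$ and $w\eta_k$ are multiples of the same $\delta$. In the second case $w\eta_k=\delta$, by Theorem~\ref{thm:general}(2). So $\eta_k=\gamma_j$. Every $j$ occurs in this way, because $\sum_kw\eta_k=w\alpha$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main}, Theorem~\ref{thm:special} and Corollary~\ref{cor:horn}}

\begin{proof}[Proof of Theorem~\ref{thm:special}\textup{(1)}]
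We use Lemma~\ref{lem:stable}, which needs at most $n^2$ runs of Algorithm~\ref{alg:main}. If $\alpha$ is stable, it is a Schur root and $g(\alpha)=d$. So by Proposition~\ref{prop:algorithm}, we may stop and answer \textbf{No} if a run reaches step (3) with $\sum_j-q(\beta_j)>d$. Each run then takes time $\poly(L,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Semistability is decided by Proposition~\ref{prop:algorithm}, and stability by Lemma~\ref{lem:stable}. For polystability we use Lemma~\ref{lem:polystable}. Each $\gamma_j$ has polynomial bit length, and $1-q(\gamma_j)\le g(\alpha)$ by Proposition~\ref{prop:algorithm}. So Theorem~\ref{thm:special}(1) tests its stability within the required time. The only source of error is the identity tests, of which there are polynomially many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}\textup{(2)} and \textup{(3)}]
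A dense orbit means $g(\alpha)=0$. By Proposition~\ref{prop:algorithm}, step (3) is then reached only with the zero vector, so no randomness is used. If $Q$ is extended Dynkin, then $q\ge0$. Hence $q(\beta_j)=0$ in step (3) of every run, and Proposition~\ref{prop:compute} takes time $\poly(L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horn}]
We use the standard translation of \cite{CBG}. Clear denominators. Take the star-shaped quiver whose $j$th arm is $(j,1)\to\dots\to(j,s_j-1)\to0$, and put
\[
\alpha_0=p,\qquad\alpha_{(j,l)}=m_{j1}+\dots+m_{jl},\qquad\sigma_0=\sum_j\xi_{js_j},\qquad\sigma_{(j,l)}=\xi_{jl}-\xi_{j,l+1}.
\]
The equations of Theorem~\ref{thm:king} along the $j$th arm force its maps to be injective. If $x$ is the last of them, they also force $H_j=xx^*+\xi_{js_j}I$ to have the prescribed spectrum. Every such $H_j$ arises in this way, compatibly with orthogonal sums. The equation at the centre is $\sum_jH_j=0$. So irreducible tuples exist exactly when $\alpha$ is $\sigma$-stable. Finally, $q(\alpha)=p^2-\frac12\sum_j(p^2-\sum_lm_{jl}^2)$, so $1-q(\alpha)=d$. Now apply Theorem~\ref{thm:special}(1).
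\end{proof}

Steps (1) and (2) of Algorithm~\ref{alg:main} take polynomial time on every input. A positive answer to the following would therefore settle Problem~\ref{prob:main} in full.

\begin{problem}
Can $E(\beta,\sigma)$ be computed in time polynomial in the bit length, for all $\beta$ in the fundamental region?
\end{problem}

\appendix

\section{Reflections in an extended Dynkin subquiver}\label{app:affine}

We first express the cost of a long sequence in a form that can be evaluated quickly. Let $w_k=s_{i_k}\cdots s_{i_1}$, and suppose $w=w_l$ is a reduced word. The roots $\rho_k=w_{k-1}^{-1}\eps_{i_k}$ are then the distinct elements of $\Inv(w)$, the set of positive roots that $w$ makes negative. The word is admissible exactly when $\sigma$ vanishes on none of them. Its $k$th step subtracts $(\alpha,\rho_k)$ from one entry of the current vector.

Over $\Z[z]/(z^2)$, define
\[
\tilde s_i\gamma=\gamma-f_i(\gamma)\eps_i,\qquad f_i(\gamma)=(\eps_i,\gamma)+z\{\eps_i,\gamma\}.
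\]
We have $f_i(\eps_i)=2$. For $i\ne j$ we have $f_i(\eps_j)=0$ if $r_{ij}=0$, and $f_i(\eps_j)f_j(\eps_i)=1$ if $r_{ij}=1$. So the $\tilde s_i$ satisfy the Coxeter relations of $\mathcal W$, and they define a representation $w\mapsto\tilde w$.

\begin{lemma}\label{lem:costformula}
The cost of an admissible reduced word for $w$ is given by
\[
2c(\gamma)=\sum_{\rho\in\Inv(w)}|\sigma(\rho)|\,(\gamma,\rho)+\big(\text{the coefficient of $z$ in }(w\sigma)(\tilde w\gamma)\big).
\]
\end{lemma}

\begin{proof}
By definition,
\[
2c(\gamma)=\sum_k|\sigma(\rho_k)|(\gamma,\rho_k)+\sum_k\sigma(\rho_k)\{\eps_{i_k},w_{k-1}\gamma\}.
\]
The coefficient of $z$ in $\tilde w\gamma$ is $-\sum_k\{\eps_{i_k},w_{k-1}\gamma\}\,ww_k^{-1}\eps_{i_k}$. Since $w_k^{-1}\eps_{i_k}=-\rho_k$, applying $w\sigma$ gives the second sum.
\end{proof}

The point is that $\tilde w$ can be computed from any expression for $w$, whether or not it is reduced or admissible.

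\begin{proof}[Proof of Lemma~\ref{lem:tame}]
All roots in this proof are real roots supported on $S$. If $S$ is Dynkin, reflect one step at a time at vertices $i\in S$ with $(\alpha,\eps_i)>0$, stopping if (a) or (c) occurs. Each step lowers the number of positive roots that pair positively with the current vector. So there are $O(n^2)$ steps.

Let $S$ be extended Dynkin. The positive roots form $O(n^2)$ strings $\rho+k\delta$, $k\ge0$, where $0\le\rho\le\delta$. Since $\alpha\ge0$, we have $(\alpha,\delta)\le0$. For rational $t>0$, let $\lambda_t$ be the linear functional $\gamma\mapsto(\alpha,\gamma)-t|\gamma|$ on $\Z^S$. Then $\lambda_t(\delta)<0$. So the set $I_t$ of positive roots with $\lambda_t>0$ meets each string in a finite initial interval, and $I_t=\Inv(w^t)$ for a unique $w^t$ in the Weyl group of $S$. Every step of a reduced word for $w^t$ lowers $\alpha$.

Suppose $\lambda_t$ vanishes on no root. We compute $w^t$ as follows. Let $j$ range over $S$ with one extending vertex omitted. The elements $s_{\delta-\eps_j}s_j$ have words of polynomial length. On the functionals with value $\lambda_t(\delta)$ at $\delta$, they act as translations by $\pm\lambda_t(\delta)(\eps_j,\cdot)$, and these form a basis for the directions of that affine space. Rounding coordinates in this basis gives a product $u$ of their powers, with exponents in binary, such that $|(u\lambda_t)(\eps_j)|\le2|\lambda_t(\delta)|$ for these $j$. Then $u\lambda_t$ is positive on only polynomially many positive roots. That many simple reflections make it negative on all positive roots, and their product with $u$ is $w^t$. Repeated squaring gives the matrices of $w^t$ and $\tilde w^t$. The translations are unipotent on $\Z^n$, hence also over $\Z[z]/(z^2)$, so the entries have polynomial bit length. If $\sigma$ has no zero on $I_t$, Lemma~\ref{lem:costformula} gives the cost. Indeed, on each string the sum splits into at most two sums of a quadratic polynomial over an interval.

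It remains to choose $t$. Put $t_0=1/((|\alpha|+2)|\delta|)$. Let $t^*$ be the maximum of $t_0$ and the ratios $(\alpha,\rho)/|\rho|$ over the positive roots with $\sigma(\rho)=0$. On each string $\sigma$ vanishes at most once or everywhere, and positive ratios strictly decrease along the string. So $t^*$ is easy to compute. Ratios of size at least $t_0/2$ have denominators of bit length polynomial in that of $(Q,\alpha)$. We can therefore choose $t^-<t^*<t^+$, of such bit length, with no ratio other than $t^*$ in $[t^-,t^+]$. Apply $w^{t^+}$, which is admissible.

Suppose some root with $\sigma(\rho)=0$ has ratio $t^*$. The set $I_{t^-}\setminus I_{t^+}$ has at most one root on each string. So we can continue toward $w^{t^-}$ by $O(n^2)$ simple reflections, each lowering the current vector. We stop just before the first one at a vertex of weight zero. Then (a) or (c) holds.

Otherwise $t^*=t_0$, and $I_{t^+}$ contains every root $\rho+k\delta$ with $k\le|\alpha|$ that pairs positively with $\alpha$. If it contains all positive roots that pair positively with $\alpha$, then $(w^{t^+}\alpha,\eps_i)\le0$ for all $i\in S$. If it misses one, then it contains the first $|\alpha|+1$ roots of that string, because $(\alpha,\delta)\le0$. In that case $|w^{t^+}\alpha|<0$, and (a) holds.
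\end{proof}

\end{document}
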